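\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Convolution operators on twisted Fock spaces]{Boundedness and sharp uncertainty principles for convolution operators on twisted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

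\begin{document}

\begin{abstract}
Garg and Thangavelu characterised the symbols $\varphi$ for which the convolution operator $S_\varphi$ is bounded on the twisted Fock space, and proved that $S_\varphi$ and its companion $\widetilde S_\varphi$ are both bounded only when $\varphi$ is constant. We extend the characterisation to all exponents $0<p,q\le\infty$ and find the exact scope of the uncertainty principle. Every conjugation of $\C^{2n}$ gives a convolution operator with symbol $\varphi$. Two conjugations obey the uncertainty principle if and only if their product has only negative eigenvalues. We also give a necessary and sufficient condition for an arbitrary family of conjugations, and determine which parts of the circle of operators through $S_\varphi$ and $\widetilde S_\varphi$ can be bounded.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the twisted Fock spaces $\F^\lambda(\C^{2n})$, $\lambda\in\R$, which come from the heat kernel transform on the Heisenberg group \cite{KTX,GT}. For $\zeta=(z,w)$ and $\eta=(a,b)$ in $\C^{2n}$ write $[\zeta,\eta]=w\cdot a-z\cdot b$ and
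$$\langle\zeta,\eta\rangle=\alpha\,\zeta\cdot\bar\eta-\tfrac{i\lambda}{2}[\zeta,\bar\eta],\qquad \alpha=\tfrac12\lambda\coth\lambda,$$
with $\alpha=\frac12$ if $\lambda=0$. This is an inner product, and $\|\zeta\|^2=\alpha|\zeta|^2-\lambda\Im(z\cdot\bar w)$. For $0<p\le\infty$ let $\F^{\lambda,p}$ be the space of entire functions for which $\|F\|_p=\|Fe^{-\|\cdot\|^2/2}\|_{L^p}$ is finite. The twisted Fock space is $\F^\lambda=\F^{\lambda,2}$. Its reproducing kernel is $K_\eta(\zeta)=e^{\langle\zeta,\eta\rangle}$ with respect to the probability measure $d\mu=c\,e^{-\|\eta\|^2}d\eta$.

By a \emph{conjugation} we mean any antilinear map $\sigma$ of $\C^{2n}$ with $\sigma^2=I$. For an entire function $\varphi$ consider
\begin{equation}\label{eq:integral}
S^\sigma_\varphi F(\zeta)=\int_{\C^{2n}}F(\eta)\,\varphi(\zeta-\sigma\eta)\,K_\eta(\zeta)\,d\mu(\eta).
\end{equation}
The choices $\sigma\eta=\bar\eta$ and $\sigma\eta=-\bar\eta$ give, up to a constant factor, the operators $S_\varphi$ and $\widetilde S_\varphi$ of Garg and Thangavelu \cite{GT}. To avoid assumptions on convergence, we define $S^\sigma_\varphi$ on the linear span $\D$ of the kernels by
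\begin{equation}\label{eq:kernels}
S^\sigma_\varphi K_\eta(\zeta)=\varphi(\zeta-\sigma\eta)K_\eta(\zeta),
\end{equation}
and call it \emph{$(p,q)$-bounded} if $\|S^\sigma_\varphi F\|_q\le C\|F\|_p$ on $\D$. For $p=q=2$ this is boundedness of \eqref{eq:integral} on $\F^\lambda$; see Section \ref{sec:fock}.

On the classical Fock space, Cao, Li, Shen, Wick and Yan \cite{CLSWY} characterised the bounded $S_\varphi$ by means of Fourier multipliers. Fock--Sobolev spaces are treated in \cite{CHLS,T1}, and versions attached to Lagrangian subspaces appear in \cite{BFR}. For $\lambda\ne0$ the characterisation is \cite[Theorem 1.1]{GT}: $S_\varphi$ is bounded on $\F^\lambda$ exactly when $\varphi=G_\lambda(M)$ with $M$ bounded on $L^2(\R^n)$. Here, up to normalisation,
\begin{equation}\label{eq:G}
G_\lambda(M)(\zeta)=\frac{\tr\big(M\,\Gamma\pi_\lambda(-\zeta)\Gamma\big)}{\tr\big(\Gamma\pi_\lambda(-\zeta)\Gamma\big)},\qquad \Gamma=e^{-\frac12H(\lambda)},
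\end{equation}
where $\pi_\lambda$ is the Schr\"odinger representation and $H(\lambda)$ is the Hermite operator. The resulting algebras are studied further in \cite{T2}, and related twisted modulation spaces in \cite{BT}. Formula \eqref{eq:G} makes sense for every continuous $M:\Sc(\R^n)\to\Sc'(\R^n)$. Writing $\M^p$ for the modulation spaces and $M^t$ for the transpose, we prove the following.

\begin{thm}\label{thm:bdd}
Let $\lambda\neq0$, $0<p,q\le\infty$, and let $\varphi\not\equiv0$ be entire. Then $S_\varphi$ is $(p,q)$-bounded if and only if $p\le q$ and $\varphi=G_\lambda(M)$ for a continuous operator $M:\Sc(\R^n)\to\Sc'(\R^n)$ such that
$$\|M^tf\|_{\M^q}\le C\|f\|_{\M^p},\qquad f\in\Sc(\R^n).$$
The least such $C$ is comparable to the norm of $S_\varphi$.
\end{thm}

Since $\M^2=L^2$, this contains the criterion of \cite{GT}. For $p\ne2$ it produces symbols which that criterion excludes (Remark \ref{rem:rank}).

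The other theorem of \cite{GT}, Theorem 1.3 there, is an uncertainty principle: if $S_\varphi$ and $\widetilde S_\varphi$ are both bounded on $\F^\lambda$, then $\varphi$ is constant. The case $\lambda=0$ is due to Thangavelu \cite{T1}. Our main aim is to find out exactly how far this phenomenon extends. The remaining theorems hold for every real $\lambda$.

The two operators lie opposite each other on a circle. For $\omega\in\T$ let $S^\omega_\varphi$ correspond to $\sigma\eta=\omega\bar\eta$, so that $S^1_\varphi=S_\varphi$ and $S^{-1}_\varphi=\widetilde S_\varphi$. By an arc we mean any connected subset of $\T$, including a point and the empty set.

\begin{thm}\label{thm:arc}
Let $0<p\le q\le\infty$. If $\varphi$ is entire and not constant, then
$$I(\varphi)=\{\omega\in\T: S^\omega_\varphi\text{ is $(p,q)$-bounded}\}$$
is an arc containing no two antipodal points. Conversely, every such arc equals $I(\varphi)$ for some nonconstant $\varphi\in\F^\lambda$.
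\end{thm}

Next we classify all pairs of conjugations. Put
$$L_\sigma=\{\zeta:\sigma\zeta=-\zeta\}=\{\eta-\sigma\eta:\eta\in\C^{2n}\},\qquad d_\sigma(\zeta)=\min_{\ell\in L_\sigma}\|\zeta-\ell\|.$$
The spaces $L_\sigma$ are precisely the real subspaces $L$ with $\C^{2n}=L\oplus iL$. The product $\tau\sigma$ of two conjugations is complex linear. Let $W(\sigma,\tau)$ be the sum of its generalised eigenspaces for eigenvalues in $(-\infty,0)$. We say that $\varphi$ is \emph{constant along} a subspace $W$ if $\varphi(\zeta+e)=\varphi(\zeta)$ for all $\zeta$ and all $e\in W$. We say that it is \emph{subexponential} on $L$ if $|\varphi(\zeta)|\le C_\eps e^{\eps\|\zeta\|}$ on $L$ for every $\eps>0$.

\begin{thm}\label{thm:pair}
Let $\sigma$ and $\tau$ be conjugations.
\begin{enumerate}
\item[(i)] Suppose $S^\sigma_\varphi$ is $(p,q)$-bounded for some $p,q$. If $\varphi$ is subexponential on $L_\tau$, in particular if $S^\tau_\varphi$ is bounded for some pair of exponents, then $\varphi$ is constant along $W(\sigma,\tau)$.
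\item[(ii)] There is a complex quadratic form $Q$ such that $\varphi=e^Q$ is constant in no direction outside $W(\sigma,\tau)$, and $S^\sigma_\varphi$ and $S^\tau_\varphi$ are $(p,q)$-bounded for all $p\le q$.
\end{enumerate}
Thus simultaneous boundedness of $S^\sigma_\varphi$ and $S^\tau_\varphi$ forces $\varphi$ to be constant if and only if all eigenvalues of $\tau\sigma$ are negative.
\end{thm}

The pair in \cite{GT} has $\tau\sigma=-I$, and even for it part (i) says more than was known. If $S_\varphi$ is bounded and $\varphi$ is not constant, then the Berezin transform $\widetilde S_\varphi K_x(x)/K_x(x)=\varphi(2x)$ grows exponentially along some sequence $x\to\infty$ in $\R^{2n}$. The symbols $e^{\eps\zeta_1}$ show that no faster growth can be asserted.

Finally let $\Sigma$ be any nonempty set of conjugations and fix $0<p\le q\le\infty$. Let $\A_\Sigma$ be the space of entire $\varphi$ for which the operators $S^\sigma_\varphi$, $\sigma\in\Sigma$, are $(p,q)$-bounded with a common constant. Put $d_\Sigma=\inf_{\sigma\in\Sigma}d_\sigma$, let $U_\Sigma$ be the largest plurisubharmonic function not exceeding $d_\Sigma^2$, and set
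$$W_\Sigma=\{e\in\C^{2n}:U_\Sigma(se)=0\text{ for all }s\in\C\}.$$

\begin{thm}\label{thm:family}
The set $W_\Sigma$ is a complex subspace, and every $\varphi\in\A_\Sigma$ is constant along it. The closure of $\A_\Sigma\cap\F^\lambda$ in $\F^\lambda$ consists of all $F\in\F^\lambda$ that are constant along $W_\Sigma$. In particular, $\A_\Sigma=\C$ if and only if every plurisubharmonic function not exceeding $d_\Sigma^2$ is constant.
\end{thm}

Together with Theorem \ref{thm:pair} this gives $W_{\{\sigma,\tau\}}=W(\sigma,\tau)$. So if $\tau\sigma$ has no negative eigenvalue, the symbols for which both operators are bounded are dense in $\F^\lambda$. In view of Theorem \ref{thm:pair}(ii), one might expect that testing on Gaussians always decides whether $\A_\Sigma=\C$. This fails already for three conjugations.

\begin{thm}\label{thm:three}
For $n\ge2$ there is a set $\Sigma$ of three conjugations such that $\A_\Sigma$ contains nonconstant functions, but contains $e^Q$ for no nonzero quadratic form $Q$.
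\end{thm}

We do not know a finite algebraic procedure for computing $W_\Sigma$ when $\Sigma$ has three or more elements.

The proof of Theorem \ref{thm:bdd} builds on the identification in \cite{GT} of $S_\varphi$ with a right Weyl multiplier. For the uncertainty principle, \cite{GT} uses Hardy's theorem for the Weyl transform and operator-valued spherical harmonics. We work directly with the growth of $\varphi$, starting from Hardy's Phragm\'en--Lindel\"of argument \cite{Ha}. Hardy's theorem for metaplectic operators \cite{CGM} and Weinstock's spectral criterion for the polynomial convexity of two totally real subspaces \cite{We} are related in spirit, but are not used. Theorem \ref{thm:family} begins with the standard construction of entire functions by H\"ormander's estimate. That construction loses a polynomial factor, which would destroy boundedness, and we remove the loss by a determinant argument.

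Section \ref{sec:prelim} collects the background. Theorem \ref{thm:bdd} is proved in Section \ref{sec:bdd}, where we also relate boundedness to the growth of the symbol. Section \ref{sec:unc} contains the proofs of Theorems \ref{thm:arc}--\ref{thm:three}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Fock spaces}\label{sec:fock}
A linear change of variables turns $\F^{\lambda,p}$ into the usual Fock space. We use the following standard consequences of the mean value property; see \cite[Chapter 2]{Z}, whose proofs carry over to several variables. The inclusion $\F^{\lambda,p}\subset\F^{\lambda,q}$ is continuous for $p\le q$, and $\|K_\eta\|_p=c_pe^{\|\eta\|^2/2}$. Also
\begin{equation}\label{eq:repr}
G(\zeta)=\int G(\eta)K_\eta(\zeta)\,d\mu(\eta)
\end{equation}
for every entire $G$ for which the integral converges absolutely. After a dilation, the inclusion $\F^{\lambda,p}\subset\F^{\lambda,1}$ gives, for entire $G$,
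\begin{equation}\label{eq:small}
\Big(\int|G(\eta)|e^{-\|\eta\|^2}d\eta\Big)^p\le C\int|G(\eta)|^pe^{-p\|\eta\|^2}d\eta,\qquad 0<p\le1.
\end{equation}

The function $\eta\mapsto\overline{\varphi(\zeta-\sigma\eta)K_\eta(\zeta)}$ is entire. So by \eqref{eq:repr}, the integral \eqref{eq:integral} agrees with \eqref{eq:kernels} whenever it converges absolutely. Conversely, if \eqref{eq:kernels} extends to a bounded operator $S$ on $\F^\lambda$, then that entire function is $S^*K_\zeta$, and $S$ is given by \eqref{eq:integral} on all of $\F^\lambda$.

\subsection{The Schr\"odinger representation and the Hermite semigroup}
Let $\lambda\ne0$, write $\pi=\pi_\lambda$, and recall that
$$\pi(x,u)f(\xi)=e^{i\lambda(x\cdot\xi+\frac12x\cdot u)}f(\xi+u),\qquad H(\lambda)=-\Delta+\lambda^2|\xi|^2.$$
By Mehler's formula $\Gamma=e^{-H(\lambda)/2}$ has a Gaussian kernel. Hence $\Gamma\pi(\zeta)$ and $\pi(\zeta)\Gamma$ extend to entire functions of $\zeta\in\C^{2n}$ whose values are operators with Schwartz kernels. We need the following identities, see \cite{Tb}, which continue analytically to complex arguments:
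\begin{equation}\label{eq:ccr}
\pi(\eta)\pi(\zeta)=e^{-\frac{i\lambda}2[\zeta,\eta]}\pi(\zeta+\eta),\qquad \tr\big(\Gamma\pi(\zeta)\Gamma\big)=Ze^{-\frac\alpha2\zeta\cdot\zeta},
\end{equation}
where $Z=\tr\Gamma^2$. Put $J(z,w)=(w,-z)$. The relations $[H(\lambda),\xi_j]=-2\partial_j$ and $[H(\lambda),\partial_j]=-2\lambda^2\xi_j$ give
\begin{equation}\label{eq:kms}
\pi(b)\Gamma=\Gamma\pi\big((\cosh\lambda)\,b+i(\sinh\lambda)\,Jb\big),\qquad b\in\R^{2n}.
\end{equation}
We identify a continuous operator $T:\Sc(\R^n)\to\Sc'(\R^n)$ with its kernel in $\Sc'(\R^{2n})$. If $E$ has a Schwartz kernel, $\tr(TE)$ denotes the pairing of $T$ with the kernel of $E^t$.

\subsection{Modulation spaces}
Let $g\in\Sc(\R^d)$ be nonzero. The short-time Fourier transform $V_gf$ of $f\in\Sc'(\R^d)$ is the function on $\R^{2d}$ obtained by pairing $f$ with the time-frequency shifts of $g$. It determines $f$, and it decays rapidly if $f\in\Sc$. The space $\M^p$ is defined by $\|f\|_{\M^p}=\|V_gf\|_{L^p}<\infty$. For all $0<p\le q\le\infty$, different windows $g$ give equivalent quasi-norms, and the inclusions $\Sc\subset\M^p\subset\M^q\subset\Sc'$ are continuous. See \cite[Chapters 11, 12]{Gr}, and \cite{GS} for exponents below one.

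\subsection{Two tools from complex analysis}
The first is proved by Hardy's argument \cite{Ha}.

\begin{lem}\label{lem:hardy}
Let $f$ be entire on $\C$ with $|f(x+iy)|\le Ce^{cy^2}$, where $c>0$. If $f$ is subexponential on $i\R$, then $f$ is constant.
\end{lem}

\begin{proof}
Fix $\eps,\delta>0$. In the first quadrant, $f(s)e^{i\eps s+i\delta s^2}$ is bounded by $B=\max(C,C_\eps)$ on both half-axes and on the ray $cy=2\delta x$. This ray cuts the quadrant into two sectors of opening less than $\pi/2$, and the function has order at most two. By the Phragm\'en--Lindel\"of theorem the bound holds throughout the quadrant. Letting $\delta\to0$ and treating the other quadrants by symmetry, we get $|f(x+iy)|\le Be^{\eps|y|}$.

Thus $f(s)e^{\pm i\eps s}$ is bounded in the upper, respectively lower, half-plane, and is bounded by $C$ on $\R$. So $|f(x+iy)|\le Ce^{\eps|y|}$. Let $\eps\to0$ and apply Liouville's theorem.
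\end{proof}

The second is H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}. If $\phi$ is plurisubharmonic on $\C^k$ and $g$ is a $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\phi}<\infty$, then $\bar\partial u=g$ has a solution with
\begin{equation}\label{eq:horm}
\int|u|^2e^{-\phi}(1+|\zeta|^2)^{-2}\le\int|g|^2e^{-\phi}.
\end{equation}

\section{Weyl multipliers and the growth of symbols}\label{sec:bdd}

\subsection{Boundedness of $S_\varphi$ for all exponents}
In this subsection $\lambda\ne0$. Define
$$E_\zeta=Z^{-1/2}e^{\frac\alpha2\zeta\cdot\zeta}\,\Gamma\pi(-\zeta),\qquad \B T(\zeta)=\tr(TE_\zeta),\quad T\in\Sc'(\R^{2n}).$$
Then $\B T$ is entire. Since $\pi(-\eta)^*=\pi(\bar\eta)$, the identities \eqref{eq:ccr} give
$$E_\zeta E_\eta^*=K_\eta(\zeta)\,\frac{\Gamma\pi(\bar\eta-\zeta)\Gamma}{\tr(\Gamma\pi(\bar\eta-\zeta)\Gamma)}.$$
Consequently, for every continuous $M:\Sc\to\Sc'$,
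\begin{equation}\label{eq:mult}
\B(E_\eta^*)=K_\eta,\qquad \B(E_\eta^*M)(\zeta)=G_\lambda(M)(\zeta-\bar\eta)\,K_\eta(\zeta).
\end{equation}
In particular $\|E_\zeta\|_{HS}=e^{\|\zeta\|^2/2}$. For $a\in\R^{2n}$ the same identities give
\begin{equation}\label{eq:weyl}
\B(\pi(a)T)=\rho(a)\B T,\qquad \rho(a)F(\zeta)=e^{-\|a\|^2/2}K_a(\zeta)F(\zeta-a).
\end{equation}

\begin{lem}\label{lem:B}
For $0<p\le\infty$ the map $\B$ is an isomorphism of $\M^p(\R^{2n})$ onto $\F^{\lambda,p}$. The span $\D_0$ of the kernels of the operators $E_\eta^*$ is dense in $\Sc(\R^{2n})$.
\end{lem}

\begin{proof}
For $a,b\in\R^{2n}$ put $\zeta=-a-(\cosh\lambda)b-i(\sinh\lambda)Jb$. As $\lambda\neq0$, this is a real linear bijection of $\R^{4n}$ onto $\C^{2n}$. By \eqref{eq:ccr} and \eqref{eq:kms}, $\pi(b)\Gamma\pi(a)$ is a scalar multiple of $E_\zeta$. Comparing Hilbert--Schmidt norms, we find
$$|\B T(\zeta)|\,e^{-\|\zeta\|^2/2}=Z^{-1/2}\big|\tr\big(T\pi(b)\Gamma\pi(a)\big)\big|.$$
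Up to unimodular factors, the kernels of $\pi(b)\Gamma\pi(a)$ run through all time-frequency shifts of the kernel of $\Gamma$. So the right side is the modulus of a short-time Fourier transform of $T$ with a Schwartz window, in linearly changed coordinates. Hence $\B$ is injective and $\|\B T\|_p\asymp\|T\|_{\M^p}$.

The kernels of $e^{-\|\eta\|^2/2}E_\eta^*$ are likewise, up to factors of constant modulus, all the shifts of that window. A tempered distribution annihilating them is zero, so $\D_0$ is dense. For $F\in\F^{\lambda,p}\subset\F^{\lambda,\infty}$, the rapid decay of short-time Fourier transforms of test functions shows that $T=\int F(\eta)E_\eta^*\,d\mu(\eta)$ converges weakly in $\Sc'$. By \eqref{eq:mult} and \eqref{eq:repr}, $\B T=F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bdd}]
We first show that a $(p,q)$-bounded $S_\varphi$ has a symbol of the form $G_\lambda(M)$. By Lemma \ref{lem:B}, the map $A=\B^{-1}S_\varphi\B$ extends from $\D_0$ to a continuous map $\Sc(\R^{2n})\to\Sc'(\R^{2n})$. For real $a$ the function $\rho(a)K_\eta$ is a multiple of $K_{\eta+a}$, and \eqref{eq:kernels} shows that $S_\varphi$ commutes with $\rho(a)$. By \eqref{eq:weyl}, $A(\pi(a)T)=\pi(a)A(T)$.

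Fix $f,g\in\Sc(\R^n)$ and write $(\cdot,\cdot)$ for the bilinear pairing. The form $(h,k)\mapsto(A(h\otimes f),k\otimes g)$ defines a continuous operator $\Sc\to\Sc'$ commuting with all translations and modulations. Such an operator is a Fourier multiplier with translation invariant symbol, hence a scalar $m(f,g)$. The form $m$ is bilinear and continuous, so $m(f,g)=(M^tf,g)$ for a continuous $M:\Sc\to\Sc'$. Thus $A(h\otimes f)=h\otimes M^tf$, and by density $A(T)=TM$ for all $T$. Now \eqref{eq:mult} gives $\varphi=S_\varphi K_0=\B(E_0^*M)=G_\lambda(M)$.

It remains to treat $\varphi=G_\lambda(M)$ with $M\ne0$. By \eqref{eq:mult}, $S_\varphi\B T=\B(TM)$ on $\D_0$. By Lemma \ref{lem:B} and Fatou's lemma, $(p,q)$-boundedness is therefore equivalent, with comparable constants, to
\begin{equation}\label{eq:tensor}
\|TM\|_{\M^q}\le C\|T\|_{\M^p},\qquad T\in\Sc(\R^{2n}).
\end{equation}
We compute these quasi-norms with a tensor product of Gaussian windows. For $T=h\otimes f$, inequality \eqref{eq:tensor} reads
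$$\|h\|_{\M^q}\|M^tf\|_{\M^q}\le C\|h\|_{\M^p}\|f\|_{\M^p}.$$
Fixing $h$ gives the stated bound for $M^t$. If $h$ is a sum of $j$ widely separated translates of a Gaussian, then $\|h\|_{\M^r}\asymp j^{1/r}$ for $r=p,q$. Since $M\ne0$, this forces $p\le q$.

Conversely, let $p\le q$ and suppose $M^t$ satisfies the stated bound. Write the short-time Fourier transform of $T$ as $VT(a,b)=V(T_a)(b)$, where $a,b\in\R^{2n}$ and $T_a\in\Sc(\R^n)$ is the pairing of $T$, in its first variable, with the window shifted by $a$. Put $u(a)=\|T_a\|_{\M^p}$. Then $\|T\|_{\M^p}=\|u\|_{L^p}$. Since $(TM)_a=M^tT_a$, we also have $\|TM\|_{\M^q}\le C\|u\|_{L^q}$. This finishes the case $p=\infty$.

For $p<\infty$, the inclusion $\M^p\subset\M^\infty$ in the first variable gives
$$|VT(a,b)|^p\le C'\int|VT(a',b)|^p\,da'.$$
Integrating in $b$ yields $\|u\|_{L^\infty}\le C''\|u\|_{L^p}$. Hence $\|u\|_{L^q}\lesssim\|u\|_{L^p}$, and \eqref{eq:tensor} follows.
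\end{proof}

\begin{rem}\label{rem:rank}
Let $1\le p\le\infty$, $p\ne2$. Take nonzero $h\in\M^p$ and $g\in\M^{p'}$, one of them outside $L^2$, and put $M^tf=(f,g)h$. For $\varphi=G_\lambda(M)$, the operator $S_\varphi$ is $(p,p)$-bounded but is unbounded on $\F^\lambda$. So the results of Section \ref{sec:unc} cannot be reduced to the Hilbert space case.
\end{rem}

\subsection{Growth of the symbol}
From now on $\lambda$ is any real number. The next proposition is the only link between operators and symbols that we shall need.

\begin{prop}\label{prop:growth}
Let $\sigma$ be a conjugation and let $\varphi$ be entire.
\begin{enumerate}
\item[(a)] If $S^\sigma_\varphi$ is $(p,q)$-bounded with constant $B$, then $|\varphi|\le CBe^{d_\sigma^2/2}$.
\item[(b)] If $|\varphi|\le Be^{cd_\sigma^2}$ with $0\le c<\frac12$, then $S^\sigma_\varphi$ is $(p,q)$-bounded with constant $CB$ whenever $p\le q$.
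\end{enumerate}
The constants $C$ do not depend on $\sigma$ or $\varphi$.
\end{prop}

\begin{proof}
(a) We have $\|S^\sigma_\varphi K_\eta\|_\infty\le CBe^{\|\eta\|^2/2}$, which means that
$$|\varphi(\zeta-\sigma\eta)|\le CBe^{\|\zeta-\eta\|^2/2}.$$
Put $\zeta=\xi+\sigma\eta$. Then $\zeta-\eta=\xi-(\eta-\sigma\eta)$, and minimising over $\eta$ gives the bound at $\xi$.

(b) Since $\eta-\sigma\eta\in L_\sigma$, we have $d_\sigma(\zeta-\sigma\eta)\le\|\zeta-\eta\|$. So, with $\delta=\frac12-c$,
$$|\varphi(\zeta-\sigma\eta)K_\eta(\zeta)|\,e^{-\|\zeta\|^2/2-\|\eta\|^2/2}\le Be^{-\delta\|\zeta-\eta\|^2}.$$
Thus \eqref{eq:integral} converges absolutely for $F\in\D$. Let $r=\min(p,1)$. Applying \eqref{eq:small} with exponent $r$ to $G(\eta)=F(\eta)\overline{\varphi(\zeta-\sigma\eta)K_\eta(\zeta)}$, we get
$$\big(|S^\sigma_\varphi F(\zeta)|e^{-\|\zeta\|^2/2}\big)^r\le CB^r\int\big(|F(\eta)|e^{-\|\eta\|^2/2}\big)^re^{-r\delta\|\zeta-\eta\|^2}d\eta.$$
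Young's inequality in $L^{p/r}$ gives the case $q=p$. The inclusion $\F^{\lambda,p}\subset\F^{\lambda,q}$ gives the rest.
\end{proof}

\section{The uncertainty principle}\label{sec:unc}

\subsection{Two conjugations}
By Proposition \ref{prop:growth}(a), a bounded $S^\tau_\varphi$ has a symbol that is bounded on $L_\tau$. Hence Theorem \ref{thm:pair}(i) follows from Proposition \ref{prop:growth}(a) and the next statement.

\begin{prop}\label{prop:liouville}
Let $\sigma,\tau$ be conjugations of a finite-dimensional complex inner product space $X$. Let $\mathcal C$ be the class of entire $\varphi$ on $X$ that are subexponential on $L_\tau$ and satisfy $|\varphi|\le Ce^{cd_\sigma^2}$ for some $C,c>0$. Then every $\varphi\in\mathcal C$ is constant along $W(\sigma,\tau)$.
\end{prop}

\begin{proof}
We first check that $\mathcal C$ is closed under differentiation. The global bound passes to derivatives, with larger constants, by Cauchy's estimates on unit balls. For the other condition let $x,v\in L_\tau$ with $\|v\|=1$, and put $R=2+\|x\|$ and $f(s)=\varphi(x+sv)$. Then $\log|f|\le C_1R^2$ on the disc $|s|\le R$, and $\log|f|\le C_\eps+2\eps R$ on its real diameter. In either half-disc, the harmonic measure of the semicircle is $O(|\Im s|/R)$ for $|s|\le R/2$. Hence $\log|f(s)|\le C'_\eps+2\eps R$ for $|s|\le1/R$, and Cauchy's estimate shows that $\partial_v\varphi$ is subexponential on $L_\tau$. This suffices, because $L_\tau$ spans $X$ over $\C$.

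Now suppose $\tau\sigma e=-re$ with $e\ne0$ and $r>0$. Put $e'=-\sigma e$, so that $\tau e=e'/r$. For $u\in\C$ we have
$$ue+\bar ue'\in L_\sigma,\qquad ue-r^{-1}\bar ue'\in L_\tau.$$
For $\varphi\in\mathcal C$, the function $\psi(u,v)=\varphi(ue+ve')$ therefore satisfies $|\psi(u,v)|\le Ce^{c'|v-\bar u|^2}$ and is subexponential on $\{v=-\bar u/r\}$. Expanding in a power series, we see that
$$\frac1{2\pi}\int_0^{2\pi}\psi(e^{it}u,e^{-it}v)\,e^{-it}\,dt=u\,h(uv)$$
with $h$ entire and $h(0)=\partial_e\varphi(0)$. Let $f(s)=s\,h(s^2)$. The choice $u=v=s$ gives $|f(s)|\le Ce^{4c'(\Im s)^2}$. The choice $u=y\sqrt r$, $v=-y/\sqrt r$ with $y$ real shows that $f$ is subexponential on $i\R$. By Lemma \ref{lem:hardy}, $f$ is constant, so $\partial_e\varphi(0)=f'(0)=0$. Applying this to every derivative of $\varphi$, we obtain $\partial_e\varphi\equiv0$.

The vector $\sigma e$ is also an eigenvector of $\tau\sigma$, with eigenvalue $-1/r$. So $\varphi$ is constant along the complex span $X_0$ of $e$ and $\sigma e$, which is invariant under $\sigma$ and $\tau$. Both conjugations descend to $X/X_0$, and the corresponding real subspaces are the images of $L_\sigma$ and $L_\tau$. The function induced by $\varphi$ belongs to the class $\mathcal C$ of the quotient. Indeed, the global bound follows by minimising $d_\sigma$ over each coset, and the subexponential bound follows by lifting the image of $L_\tau$ linearly to $L_\tau$. The subspace $W$ for the quotient is $W(\sigma,\tau)/X_0$. Induction on $\dim X$ completes the proof.
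\end{proof}

For the converse we need a fact from linear algebra.

\begin{lem}\label{lem:quad}
Let $\sigma,\tau$ be conjugations of $\C^k$ such that $T=\tau\sigma$ has no negative eigenvalue. Then there is a nondegenerate complex quadratic form $Q$ with $\Re Q<0$ on $(L_\sigma\cup L_\tau)\setminus\{0\}$.
\end{lem}

\begin{proof}
Choose coordinates in which $L_\sigma=\R^k$. Then $\sigma\zeta=-\bar\zeta$ and $L_\tau=\{y:T\bar y=y\}$. Consider the compact set of symmetric matrices $\zeta\zeta^t$ with $\zeta\in L_\sigma\cup L_\tau$ and $|\zeta|=1$. If its convex hull omits $0$, a separating real linear functional gives a form $Q$ with the required sign. The matrix of $Q$ then has negative definite real part, so it is invertible.

Otherwise $\sum x_ix_i^t+\sum y_jy_j^t=0$ for finitely many $x_i\in\R^k$ and $y_j\in L_\tau$, not all zero. Put $P=\sum x_ix_i^t$ and $H=\sum y_jy_j^*$. These matrices are positive semidefinite and not both zero. As $P$ is real, $P=-\sum\bar y_j\bar y_j^{\,t}$, and hence $TP=-H$. So $P$ and $H$ have the same positive rank. The identity $P=-\sum y_jy_j^t$ shows that the range of $P$ lies in that of $H$, so the two ranges coincide. On this common range $T=-HP^{-1}$ with $H$ and $P$ positive definite. Thus $T$ has a negative eigenvalue, a contradiction.
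\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pair}]
Only (ii) remains. Write $\C^{2n}=W\oplus W'$, where $W=W(\sigma,\tau)$ and $W'$ is the sum of the other generalised eigenspaces of $T=\tau\sigma$. Since $\sigma T\sigma=T^{-1}$, the map $\sigma$ takes the generalised eigenspace for $\nu$ onto the one for $1/\bar\nu$. So $W$ and $W'$ are invariant under $\sigma$, and also under $\tau=T\sigma$.

Take $Q$ on $W'$ from Lemma \ref{lem:quad}, and extend it to be constant along $W$. Its radical is then $W$. Write $\zeta=\ell+y$ with $\ell\in L_\sigma$ and $\|y\|=d_\sigma(\zeta)$, and let $\ell'\in L_\sigma\cap W'$ be the component of $\ell$ in $W'$. For some $\delta>0$,
$$\Re Q(\zeta)\le-\delta\|\ell'\|^2+C\|\ell'\|\|y\|+C\|y\|^2\le C'd_\sigma(\zeta)^2.$$
The same holds for $\tau$. By Proposition \ref{prop:growth}(b), the form $\eps Q$ has the required properties for small $\eps>0$.
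\end{proof}

\subsection{The circle of operators}
For $\omega=e^{2i\theta}$, the conjugation $\eta\mapsto\omega\bar\eta$ has the real subspace $L_\omega=ie^{i\theta}\R^{2n}$. We write $d_\omega$ for the distance to it. The converse half of Theorem \ref{thm:arc} rests on the following lemma. It uses the classical method of turning a function given in a sector into an entire function by a Cauchy integral.

\begin{lem}\label{lem:arc}
Let $I\subset\T$ be an arc with no two antipodal points. There are an entire function $g$ on $\C$ of zero exponential type and a constant $c>0$ with the following properties. For $\omega\notin I$, the function $g$ is unbounded on the ray $\omega\R_+$. For $\omega\in I$,
\begin{equation}\label{eq:parab}
|g(s)|\le C_\omega\exp\big(c\,(|s|-\Re\bar\omega s)\big),\qquad s\in\C.
\end{equation}
\end{lem}

\begin{proof}
If $I$ is empty take $g(s)=s$. If $I=\{\omega\}$ take $g(s)=\cos\sqrt{\bar\omega s}$, noting that $2(\Im\sqrt s)^2=|s|-\Re s$. Otherwise, after a rotation, $I$ is centred at $-1$ and has endpoints $e^{\pm i\theta_0}$ with $\pi/2\le\theta_0<\pi$. Put $\varrho=\pi/(2\theta_0)\le1$. For $s=re^{i\theta}$ with $r>2$ and $|\theta|<\pi$ let
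$$\Phi(s)=s^\varrho(\log s+ib)^\nu,\qquad \kappa_\pm=\nu(\theta_0\pm b).$$
We choose $(\nu,b)$ among $(1,0)$, $(-1,0)$, $(-1,2\theta_0)$, $(-1,-2\theta_0)$ so that $\kappa_\pm>0$ exactly when $e^{\pm i\theta_0}\in I$. The value $\nu=1$ occurs only for closed arcs, and for these $\varrho<1$. So in all cases, as $r\to\infty$,
\begin{equation}\label{eq:Phi}
|\Phi|\sim r^\varrho(\log r)^\nu=O\Big(\frac r{\log r}\Big),\qquad \arg\Phi=\varrho\theta+\frac{\nu(\theta+b)}{\log r}+O\Big(\frac1{\log^3r}\Big).
\end{equation}

Let $\chi=\chi_1(r)\chi_2(\theta)$ be a smooth cutoff with values in $[0,1]$. Here $\chi_1=0$ for $r\le3$ and $\chi_1=1$ for $r\ge4$, while $\chi_2$ is compactly supported in $(-\pi,\pi)$ and equals $1$ near $[-\theta_0,\theta_0]$. For each $\delta>0$, \eqref{eq:Phi} gives $\Re\Phi\le-c_\delta|\Phi|$ when $|\theta|\ge\theta_0+\delta$ and $r$ is large. Hence $e^\Phi\bar\partial\chi$ is bounded and integrable, and its convolution $u$ with $1/(\pi s)$ is bounded. The function $g=\chi e^\Phi-u$ is entire, and $g=\chi e^\Phi+O(1)$.

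It follows that $g$ has zero exponential type, is unbounded on each ray with $|\theta|<\theta_0$, and is bounded on each sector $|\theta|\ge\theta_0+\delta$. Because of the zero type, \eqref{eq:parab} holds with any $c>0$ outside any sector around $\omega\R_+$. So \eqref{eq:parab} holds with $c=1$ at all interior points $\omega$ of $I$.

Consider the endpoint $\omega=e^{i\theta_0}$; the other one is symmetric. For $\theta=\theta_0-t$ with $|t|$ small,
$$\Re\Phi=|\Phi|\sin\Big(\varrho t-\frac{\kappa_+-\nu t}{\log r}+O\Big(\frac1{\log^3r}\Big)\Big).$$
If $\kappa_+<0$, this tends to $+\infty$ along $t=0$, so $g$ is unbounded on the ray. If $\kappa_+>0$ and $r$ is large, then $\Re\Phi\le0$ unless $t\ge\kappa_+/(2\log r)$. In the latter case
$$\Re\Phi\le|\Phi|\,t\le C\frac{rt}{\log r}\le C'rt^2\le C''r(1-\cos t)=C''(|s|-\Re\bar\omega s).$$
This proves \eqref{eq:parab} at the endpoint. As there are only two endpoints, one constant $c$ serves for all $\omega\in I$.
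\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:arc}]
Let $\varphi$ be nonconstant. The conjugations attached to $\omega$ and $-\omega$ have product $-I$. So by Theorem \ref{thm:pair}(i), $I(\varphi)$ contains no antipodal points.

Let $\omega_j=e^{2i\theta_j}\in I(\varphi)$ for $j=0,1$, with $0<\theta_1-\theta_0<\pi/2$. Let $\omega=e^{2i\theta}$, where $\theta=(1-t)\theta_0+t\theta_1$ and $0<t<1$. We show that $\omega\in I(\varphi)$, which proves that $I(\varphi)$ is connected. For $x\in\R^{2n}$ and $y\in\C^{2n}$ put $f(s)=\varphi(isx+y)$. By Proposition \ref{prop:growth}(a), $f$ has order at most two, and $|f(s)|\le Ce^{d_{\omega_j}(y)^2/2}$ on the ray $\arg s=\theta_j$. By the Phragm\'en--Lindel\"of theorem $f$ is bounded in the sector between these rays. The two-constants theorem then gives
$$|\varphi(ie^{i\theta}x+y)|\le C\exp\Big(\tfrac{1-t}2\,d_{\omega_0}(y)^2+\tfrac t2\,d_{\omega_1}(y)^2\Big).$$
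We have $d_{\omega_j}(y)\le\|y\|$, with equality only when $y$ is orthogonal to $L_{\omega_j}$ for $\Re\langle\cdot,\cdot\rangle$. Since $L_{\omega_0}+L_{\omega_1}=\C^{2n}$, equality holds for both $j$ only when $y=0$. By compactness of the unit sphere, the exponent is at most $c\|y\|^2$ for some $c<\frac12$. Hence $|\varphi|\le Ce^{cd_\omega^2}$, and Proposition \ref{prop:growth}(b) gives $\omega\in I(\varphi)$.

Conversely, given $I$, take $g$ from Lemma \ref{lem:arc} and put $\varphi(\zeta)=g(-\eps\zeta_1^2)$. This function is nonconstant, and it lies in $\F^\lambda$ because $g$ has zero type. For $\omega=e^{2i\theta}$, the map $s=-\eps\zeta_1^2$ takes $L_\omega$ onto the ray $\omega\R_+$. So if $\omega\notin I$, then $\varphi$ is unbounded on $L_\omega$, and $\omega\notin I(\varphi)$ by Proposition \ref{prop:growth}(a). Moreover,
$$|s|-\Re\bar\omega s=2\eps\big(\Re(e^{-i\theta}\zeta_1)\big)^2\le C\eps\,d_\omega(\zeta)^2$$
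with $C$ independent of $\omega$. For small $\eps$, \eqref{eq:parab} and Proposition \ref{prop:growth}(b) give $I\subset I(\varphi)$.
\end{proof}

\subsection{Arbitrary families}
The main step towards Theorem \ref{thm:family} is the construction of an entire function with a polynomial gain in place of a polynomial loss.

\begin{prop}\label{prop:delta}
Let $U\ge0$ be a continuous plurisubharmonic function on $\C^k$, $k\geq1$, such that
\begin{equation}\label{eq:U}
U(t\zeta)=t^2U(\zeta)\quad(t>0),\qquad U(\zeta+\eta)\le2U(\zeta)+2|\eta|^2.
\end{equation}
Suppose that $U$ vanishes identically on no complex line through $0$. Then there are an entire function $\Psi$ with $\Psi(0)=1$ and constants $C,c$ such that
$$|\Psi(\zeta)|\le C(1+|\zeta|)^{-1}e^{cU(\zeta)}.$$
\end{prop}

\begin{proof}
Let $V$ be the convolution of $U$ with a Gaussian probability density. By \eqref{eq:U}, $V\le2U+C$ and $U\le2V+C$. We claim that $V$ is strictly plurisubharmonic. For $e\ne0$, the function $\partial_e\bar\partial_eV$ is the convolution of the positive measure $\partial_e\bar\partial_eU$ with the Gaussian. So it is positive everywhere or zero everywhere. In the second case $V$ is harmonic and nonnegative on $\C e$, hence constant there. Then $U$ is bounded on $\C e$, and so vanishes there by homogeneity. This is excluded.

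Put $m=3k$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, supported in the unit ball and equal to $1$ near $0$. For large $A$ the function
$$\phi=AV+2(m+k)\,\chi\log|\zeta|$$
is plurisubharmonic, and $\phi\le AV$. For each multi-index $\beta$ with $|\beta|=m$, solve $\bar\partial u_\beta=\zeta^\beta\bar\partial\chi/\beta!$ with the estimate \eqref{eq:horm}. Near $0$ the function $u_\beta$ is holomorphic and $|u_\beta|^2|\zeta|^{-2(m+k)}$ is integrable, so $u_\beta=O(|\zeta|^{m+1})$. Therefore $f_\beta=\chi\zeta^\beta/\beta!-u_\beta$ is entire, and
$$\partial^\gamma f_\beta(0)=\delta_{\beta\gamma}\quad(|\gamma|=m),\qquad \int|f_\beta|^2e^{-AV}(1+|\zeta|^2)^{-2}<\infty.$$
Cauchy's estimates on unit balls and \eqref{eq:U} now give
\begin{equation}\label{eq:loss}
|\partial^\gamma f_\beta(\zeta)|\le C(1+|\zeta|)^2e^{2AU(\zeta)},\qquad|\gamma|\le m.
\end{equation}

Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$, and define the entire function
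$$\Psi(\zeta)=\det\Big(\int_0^1\psi(t)\,(\partial^\gamma f_\beta)(t\zeta)\,dt\Big)_{|\beta|=|\gamma|=m}.$$
Then $\Psi(0)=1$. Let $D$ be the size of the matrix. Fix $\zeta$ with $|\zeta|\ge1$, and take an orthonormal basis $e_1,\dots,e_k$ with $e_1=\zeta/|\zeta|$. Replacing $\partial^\gamma$ by $\partial_{e_1}^{\gamma_1}\cdots\partial_{e_k}^{\gamma_k}$ multiplies $\Psi(\zeta)$ by the determinant of the $m$-th symmetric power of a unitary matrix. This factor has modulus one. For any entire $h$,
$$(\partial_{e_1}^{j}h)(t\zeta)=|\zeta|^{-j}\frac{d^j}{dt^j}\,h(t\zeta).$$
Integrate by parts $\gamma_1$ times and use \eqref{eq:loss} together with $U(t\zeta)\le U(\zeta)$. This shows that every entry in the new column $\gamma$ is at most $C|\zeta|^{2-\gamma_1}e^{2AU(\zeta)}$ in modulus, with $C$ independent of $\zeta$. By symmetry $\sum_{|\gamma|=m}\gamma_1=Dm/k=3D$. Expanding the determinant gives
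$$|\Psi(\zeta)|\le C|\zeta|^{2D-3D}e^{2ADU(\zeta)}\le C|\zeta|^{-1}e^{2ADU(\zeta)}.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:family}]
Write $d=d_\Sigma$ and $W=W_\Sigma$. Let $U$ be the supremum of all plurisubharmonic functions not exceeding $d^2$. Since $d$ is continuous, the upper semicontinuous regularisation of $U$ is again such a function. So $U=U_\Sigma$ is plurisubharmonic, and $0\le U\le d^2\le\|\cdot\|^2$. The homogeneity of $d$ gives $U(t\zeta)=t^2U(\zeta)$ for $t>0$.

For $t>0$ we have $d(\zeta+\eta)^2\le(1+t)d(\zeta)^2+(1+t^{-1})\|\eta\|^2$. The maximality of $U$ then yields
$$U(\zeta+\eta)\le(1+t)U(\zeta)+(1+t^{-1})\|\eta\|^2.$$
Thus \eqref{eq:U} holds for the norm $\|\cdot\|$. Optimising in $t$ shows that $\sqrt U$ is $1$-Lipschitz. If $e\in W$, the subharmonic function $s\mapsto U(\eta+se)$ is bounded by $\|\eta\|^2$, hence constant. It follows that $W$ is a complex subspace and that $U$ is constant along $W$.

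Let $\varphi\in\A_\Sigma$. Proposition \ref{prop:growth}(a) gives $\log|\varphi|\le C+d^2/2$, and so $\log|\varphi|\le C+U/2$. Hence $\varphi$ is bounded on every complex line parallel to $W$, and is therefore constant along $W$. This property passes to limits in $\F^\lambda$.

For the converse we may assume $W\ne\C^{2n}$, since constants belong to $\A_\Sigma$. Apply Proposition \ref{prop:delta} to the restriction of $U$ to $W^\perp$, in orthonormal coordinates, and extend $\Psi$ to be constant along $W$. Let $P$ be a polynomial of degree $j$ that is constant along $W$, and put
$$\varphi_\eps(\zeta)=P(\zeta)\Psi(\eps\zeta)^j.$$
Then $|\varphi_\eps|\le C_\eps e^{jc\eps^2U}\le C_\eps e^{jc\eps^2d_\sigma^2}$ for every $\sigma\in\Sigma$. By Proposition \ref{prop:growth}(b), $\varphi_\eps\in\A_\Sigma$ for small $\eps$. For small $\eps$ we also have $|\varphi_\eps|\le C|P|e^{\|\cdot\|^2/4}$ with $C$ independent of $\eps$. So $\varphi_\eps\to P$ in $\F^\lambda$ by dominated convergence. Every $F\in\F^\lambda$ that is constant along $W$ is the limit of its Taylor polynomials, which are constant along $W$. This identifies the closure.

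Finally, $\A_\Sigma=\C$ exactly when $W=\C^{2n}$, that is, when $U\equiv0$. This is equivalent to the stated condition, because a plurisubharmonic function on $\C^{2n}$ that is bounded above is constant.
\end{proof}

\subsection{Three conjugations}
Let $\ell_1,\ell_2,\ell_3$ be unit vectors in $\R^2$ with sum zero, and let $m_j\in\R^2$ be a unit vector perpendicular to $\ell_j$. No real linear function is negative at all three points $\ell_j$, but a homogeneous plurisubharmonic function can be.

\begin{lem}\label{lem:g}
There is a continuous plurisubharmonic function $g$ on $\C^2$ with $g(tx)=tg(x)$ for $t>0$ and $g(\ell_j)=-1$ for $j=1,2,3$.
\end{lem}

\begin{proof}
Let $u(x)=|x|^{1/2}\prod_j|m_j\cdot x|^{1/6}$. This function is continuous, plurisubharmonic and homogeneous of degree one, and it vanishes exactly on the lines $\C\ell_j$. Off these lines put $v=\log u$. The Levi form of $u$ is $u$ times the sum of $|\partial v|^2$ and the Levi form of $\frac12\log|x|$. The latter form is semidefinite and vanishes only in the radial direction, where $\partial v\ne0$. So $u$ is strictly plurisubharmonic off the lines.

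Let $\chi_j$ be smooth real functions on the projective line with disjoint supports, equal to $1$ near the point $\C\ell_j$. Put
$$g(x)=Au(x)-\sum_j\chi_j(x)\Re(\ell_j\cdot x),\qquad g(0)=0.$$
The sum is pluriharmonic in a conic neighbourhood of the three lines. By compactness and homogeneity, $g$ is plurisubharmonic on $\C^2\setminus\{0\}$ for large $A$. Being continuous, it is plurisubharmonic on $\C^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
In $\C^3=\C^2\times\C$, with coordinates $(x,y)$, put
$$L_j=\{(s\ell_j+itm_j,\ \bar s):s\in\C,\ t\in\R\}.$$
Let $\Lambda_j\subset L_j$ be the real plane $t=0$. We have $L_j\oplus iL_j=\C^3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the conjugations of $\C^{2n}=\C^3\times\C^{2n-3}$ with real subspaces
$$L_1\times\R^{2n-3},\qquad L_2\times i\R^{2n-3},\qquad L_3\times\R^{2n-3},$$
and let $\Sigma=\{\sigma_1,\sigma_2,\sigma_3\}$.

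With $g$ from Lemma \ref{lem:g}, consider
$$h(x,y)=\Re(x\cdot x-y^2)+\eps\,g(yx).$$
This function is continuous, plurisubharmonic and homogeneous of degree two. Its first term equals $-t^2$ on $L_j$, while $g(yx)=-|s|^2$ on $\Lambda_j$. By compactness, $h<0$ on each $L_j\setminus\{0\}$ when $\eps>0$ is small. By continuity and homogeneity, $h\le C\operatorname{dist}(\cdot,L_1\cup L_2\cup L_3)^2$. Viewed as a function on $\C^{2n}$, a positive multiple of $h$ is thus a nonconstant plurisubharmonic minorant of $d_\Sigma^2$. By Theorem \ref{thm:family}, $\A_\Sigma\ne\C$.

Now suppose $e^Q\in\A_\Sigma$ for a quadratic form $Q$. Since $\sigma_2\sigma_1=-I$ on $\C^{2n-3}$, Theorem \ref{thm:pair}(i) shows that $Q$ depends only on $(x,y)$. By Proposition \ref{prop:growth}(a) and homogeneity,
\begin{equation}\label{eq:Q}
\Re Q\le C\operatorname{dist}(\cdot,L_j)^2\quad\text{on }\C^3,\qquad j=1,2,3.
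\end{equation}
Let $B$ be the symmetric bilinear form of $Q$. The mean of $Q(s\ell_j,\bar s)$ over $|s|=1$ is $2B((\ell_j,0),(0,1))$, and these three means add up to zero. As $\Re Q\le0$ on each $\Lambda_j$, it follows that $\Re Q=0$ on each $\Lambda_j$. For $\xi\in\Lambda_j$, $\eta\in\C^3$ and real $t$, \eqref{eq:Q} now gives
$$2t\Re B(\xi,\eta)+t^2\Re Q(\eta)\le Ct^2|\eta|^2.$$
Hence $\Re B(\xi,\eta)=0$ for all $\eta$, and so $B(\xi,\cdot)=0$. The planes $\Lambda_j$ span $\C^3$ over $\C$. Therefore $Q=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFR}
W.~Bauer, R.~Fulsche, and M.~A. Rodriguez Rodriguez, \emph{Operators in the Fock--Toeplitz algebra}, arXiv:2405.20792 (2024).

\bibitem{BT}
Md~H.~A. Biswas and S.~Thangavelu, \emph{Modulation spaces on the Heisenberg group}, arXiv:2501.12845 (2025).

\bibitem{CHLS}
G.~Cao, L.~He, J.~Li, and M.~Shen, \emph{Boundedness criterion for integral operators on the fractional Fock--Sobolev spaces}, Math. Z. \textbf{301} (2022), 3671--3693.

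\bibitem{CLSWY}
G.~Cao, J.~Li, M.~Shen, B.~D. Wick, and L.~Yan, \emph{A boundedness criterion for singular integral operators of convolution type on the Fock space}, Adv. Math. \textbf{363} (2020), 107001.

\bibitem{CGM}
E.~Cordero, G.~Giacchi, and E.~Malinnikova, \emph{Hardy's uncertainty principle for the oscillator semigroup, with applications to quadratic evolutions}, arXiv:2611.35231 (2026).

\bibitem{GS}
Y.~V. Galperin and S.~Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$}, Appl. Comput. Harmon. Anal. \textbf{16} (2004), 1--18.

\bibitem{GT}
R.~Garg and S.~Thangavelu, \emph{Boundedness of certain linear operators on twisted Fock spaces}, arXiv:2306.14188 (2023).

\bibitem{Gr}
K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Ha}
G.~H. Hardy, \emph{A theorem concerning Fourier transforms}, J. London Math. Soc. \textbf{8} (1933), 227--231.

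\bibitem{Ho}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, Amsterdam, 1990.

\bibitem{KTX}
B.~Kr\"otz, S.~Thangavelu, and Y.~Xu, \emph{The heat kernel transform for the Heisenberg group}, J. Funct. Anal. \textbf{225} (2005), 301--336.

\bibitem{Tb}
S.~Thangavelu, \emph{An introduction to the uncertainty principle}, Progress in Mathematics, vol.~217, Birkh\"auser, Boston, 2004.

\bibitem{T1}
S.~Thangavelu, \emph{Fourier multipliers and pseudo-differential operators on Fock--Sobolev spaces}, arXiv:2304.01087 (2023).

\bibitem{T2}
S.~Thangavelu, \emph{Algebras of entire functions and representations of the twisted Heisenberg group}, arXiv:2311.07953 (2023).

\bibitem{We}
B.~M. Weinstock, \emph{On the polynomial convexity of the union of two maximal totally real subspaces of $\C^n$}, Math. Ann. \textbf{282} (1988), 131--138.

\bibitem{Z}
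K.~Zhu, \emph{Analysis on Fock spaces}, Graduate Texts in Mathematics, vol.~263, Springer, New York, 2012.

\end{thebibliography}

\end{document}
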